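\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\mbn}{\mathbf n}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the square function estimates]
{A short proof of square function estimates\\ for the Bochner--Riesz means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15, 42B25}
\keywords{Square function, Bochner--Riesz means, Loomis--Whitney inequality}

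\begin{abstract}
We give a short proof of S.~Lee's sharp $L^p$ estimates for Stein's square
function, in every dimension $d\ge2$ and in the larger range of exponents of
Bourgain and Guth. Apart from textbook Fourier analysis, the only input is the
Loomis--Whitney inequality. The vector valued multilinear estimates needed for
the induction all follow from one inequality for nonnegative scalar functions
whose Fourier transforms are supported near coordinate hyperplanes. No wave
packets are used, and no restriction, Kakeya or decoupling theorem is assumed.
\end{abstract}

\maketitle

\section{Introduction}

For $d\ge2$ and $t>0$, let $\cR^\alpha_t$ be the Bochner--Riesz mean on $\R^d$,
that is, the operator with Fourier multiplier $(1-|\xi|^2/t^2)_+^\alpha$. Its
sharp $L^p$ bounds in the plane are due to Carleson and Sj\"olin \cite{cs}.
Starting from the multilinear estimates of Bennett, Carbery and Tao \cite{bct},
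Bourgain and Guth \cite{bg} obtained the sharp bounds for $p\ge p_\circ$, where
\[
p_\circ=2+\frac{12}{4d-3-\nu},\qquad d\equiv\nu\pmod 3,\quad \nu\in\{-1,0,1\}.
\]

\subsubsection*{Square function estimate}
Stein \cite{st58} attached to these means the square function
\[
\cG^\alpha f(x)=\Big(\int_0^\infty\big|t\,\partial_t\cR^\alpha_tf(x)\big|^2
\,\frac{dt}t\Big)^{1/2}.
\]
When $p>2$, the inequality
\begin{equation}\label{square}
\|\cG^\alpha f\|_p\le C\|f\|_p
\end{equation}
requires $\alpha>\max(\frac12,\frac d2-\frac dp)$. As with other
Littlewood--Paley functions, $p$ is always understood to be finite. Carbery
\cite{ca} showed that this condition is sufficient when $d=2$. For $d\ge3$,
Christ \cite{ch} and Seeger \cite{se86} did so in the Stein--Tomas range, and
Lee, Rogers and Seeger \cite{lrs} for $p\ge2(d+2)/d$. Lee
\cite[Theorem 1.2]{lee} then proved \eqref{square} for
$\alpha>\frac d2-\frac dp$ and
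\begin{equation}\label{leerange}
p\ge\min\Big(p_s,\frac{2(d+2)}d\Big),\qquad p_s=2+\frac{12}{4d-6-\nu'},
\end{equation}
where $d\equiv\nu'\pmod3$ and $\nu'\in\{0,1,2\}$. His proof derives two vector
valued multilinear restriction theorems from the multilinear Kakeya inequality,
each by its own induction on scales, and combines them with the method of
\cite{bg}. For $d\le8$ it appeals to \cite{lrs}, and thus to Tao's bilinear
restriction theorem \cite{tao03}.

Larger ranges have since been reached by heavier methods. Gan, Jing and Wu
\cite{gjw} and Gan, Oh and Wu \cite{gow} used polynomial partitioning. The
estimate \eqref{square} also follows from sharp local smoothing for the wave
equation. For this, see \cite{gwz} in the plane, and \cite{ghlw,wang1} for an
approach through wave packet densities and refined decoupling. A recent
manuscript of OpenAI \cite{oai} obtains the full range of local smoothing in all
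dimensions by means of a quaternionic Monge--Amp\`ere equation; see the accounts
in \cite{wang2} and \cite[\S1.3]{lr}.

Our purpose is to give an elementary proof of Lee's theorem. The argument yields
the following slightly stronger statement.

\begin{thm}\label{main}
Let $d\ge2$, $p_\circ\le p<\infty$ and $\alpha>\frac d2-\frac dp$. Then
\eqref{square} holds.
\end{thm}

This covers all of \eqref{leerange}. Indeed $p_\circ<p_s$, because
$4d-3-\nu>4d-6$. Also $d-\nu$ is a positive multiple of $3$, so
$4d-3-\nu\ge3d$ and $p_\circ\le2(d+2)/d$, with strict inequality for $d\ge5$.
In view of the later work just mentioned, it is the proof and not the range that
is new.

\subsubsection*{Maximal estimate and radial multipliers}
By the usual arguments, Theorem \ref{main} gives the sharp bounds for
$\sup_{t>0}|\cR_t^\alpha f|$ and the sharp H\"ormander type theorem for radial
multipliers in the same range. We refer to \cite{ca,cgt,lee} for these
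deductions.

\subsubsection*{About the paper}
Suppose that, for each $t$, the function $u(\cdot,t)$ has Fourier support near a
small cap of the sphere of radius $t$, and that all these caps have the same
direction. A chord of such a cap is almost orthogonal to that direction,
whatever the radius. Hence the nonnegative scalar function
$\int|u(x,t)|^2dt$ has Fourier support near a thin cone around a hyperplane. In
Section \ref{secmulti} we show that positivity and this support property are
enough for a multilinear estimate (Lemma \ref{cone}). The variable $t$ is
integrated out before that estimate is applied, so no vector valued theory has
to be developed. Applying the lemma on $\R^d$ and on $k$-planes gives
substitutes for both of Lee's multilinear theorems. The surfaces enter only
through the two inequalities \eqref{elliptic}, which survive rescaling, so no
separate stability argument is needed.

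Section \ref{secsquare} contains the passage to the linear estimate. We
decompose in the angular variable only. This avoids the loss that leads to $p_s$
in \cite{lee}, and it lets us treat all dimensions together.

Several ideas are borrowed. The iteration of the Loomis--Whitney inequality in
Lemma \ref{cone} is that of Guth's proof \cite{gu} of the multilinear Kakeya
inequality, which Bejenaru \cite{be} adapted to extension operators. Local
averages of squares of waves are compared across scales in \cite{tao20} and,
more recently, in \cite{te,wg}. What we add here is a formulation in terms of
positivity and Fourier support alone. The multi-scale decomposition, including
the use of multilinear estimates on planes, is due to Bourgain and Guth
\cite{bg}, and we follow \cite{lee} in raising the degree of multilinearity one
step at a time. A purely angular decomposition of the square function is used
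in \cite{gow}. The passage from local $L^2$ bounds to $L^p$ bounds goes back to
Stein and Fefferman \cite{fe}. That dyadic ranges of $t$ can be summed with a
logarithmic loss is a known principle (cf.\ \cite{se88}). We include a proof,
which splits a square function into high and low frequencies as in \cite{gwz}.

Besides the Loomis--Whitney inequality, we use the Littlewood--Paley
inequalities, the $L^p$ bounds for the Hardy--Littlewood maximal function and
the Hilbert transform, and interpolation; see \cite{st93}.

\subsubsection*{Notations}
\begin{itemize}
\item The constants in $O(\cdot)$ depend only on the dimension, and
$X+O(\rho)$ is the $O(\rho)$-neighborhood of a set $X$. In Section
\ref{secmulti} the constants in $\lesssim$ and $\sim$ also depend only on the
dimension. In Section \ref{secsquare} they may depend on $p$, $\alpha$ and
$\epsilon$ as well. A constant $C_\sigma$ may depend on $\sigma$, $d$,
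$\epsilon$ and the Lebesgue exponent.

\item $\spec F$, the spectrum of $F$, is the support of $\widehat F$. Functions
with compact spectrum are taken to be continuous.

\item $I=[0,1)^{d-1}$, and $\cD_\sigma$ is the partition of $I$ into half-open
dyadic cubes of side $\sigma$. For $a\in\R^{d-1}$ we put $\mbn(a)=(a,1)$. For a
cube $\tau$, $\mbn_\tau$ is the value of $\mbn$ at its center.

\item On $\R^n$ we put $w(x)=(1+|x|)^{-2n}$ and $w_r=r^{-n}w(\cdot/r)$. Other
kernels are dilated in the same way. For $F\ge0$ and $r\le r'$,
\begin{equation}\label{weights}
F*w_r(x)\le\Big(1+\frac{|x-y|}r\Big)^{2n}F*w_r(y),\qquad
w_r*w_{r'}\lesssim w_{r'}.
\end{equation}
An integrable $F\ge0$ with spectrum in $\{|\xi|\le\Lambda\}$ is reproduced by a
Schwartz kernel, and so
\begin{equation}\label{reproduce}
F\le C(n,\Lambda)\,F*w.
\end{equation}

\item We fix a Schwartz function $\psi\ge0$ on $\R^d$ with compact spectrum and
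$\psi\ge1$ on $[-1,1]^d$. If $Q$ is a cube with center $z$ and side $r$, then
$\psi_Q=\psi((\cdot-z)/r)$.

\item $\cH=L^2([1,2])$. We regard $v(x,t)$ as an $\cH$-valued function of
$x\in\R^d$, write $|v|$ and $\langle v,v'\rangle$ for the pointwise norm and
inner product, and write $\|v\|_p$ for the $L^p$ norm of $|v|$. Finally,
\[
E_rv=|v|^2*w_r,\qquad Ev=E_1v.
\]
For each $x$, the map $v\mapsto Ev(x)^{1/2}$ is a seminorm.
\end{itemize}

\section{Multilinear estimates}\label{secmulti}

Throughout this section $0<\epsilon<1$ is fixed.

\subsection{Nonnegative functions with spectrum near a hyperplane}
Let $2\le k\le n$, and let $\hat x_j$ denote $x$ with its $j$th coordinate
deleted. For $g_1,\dots,g_k\ge0$ on $\Z^{n-1}$ and $q\ge k/(k-1)$,
\begin{equation}\label{lw}
\Big\|\prod_{j=1}^kg_j(\hat x_j)^{1/k}\Big\|_{\ell^q(\Z^n)}
\le\prod_{j=1}^k\|g_j\|_{\ell^1(\Z^{n-1})}^{1/k}.
\end{equation}
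For $n=k$ and $q=k/(k-1)$ this is the Loomis--Whitney inequality \cite{lw}, and
the left side decreases as $q$ increases. For $n>k$, apply the case $n=k$ with
$x_{k+1},\dots,x_n$ frozen, and sum over these variables by the triangle and
H\"older inequalities.

\begin{lem}\label{cone}
There is an integer $K=K(n,\epsilon)\ge2$ with the following property. Let
$2\le k\le n$ and $\Lambda,\rho>0$. Let $F_1,\dots,F_k\in L^1(\R^n)$ be
nonnegative, and suppose that
\begin{equation}\label{conespec}
\spec F_j\subset\{\xi:\ |\xi|\le\Lambda,\ \ |\xi_j|\le|\xi|/K+\rho\}.
\end{equation}
Then, for $k/(k-1)\le q<\infty$,
\[
\big\|\min_jF_j\big\|_q\le C(n,\epsilon,\Lambda)\,\rho^{1-\epsilon}
\sum_j\|F_j\|_1 .
\]
\end{lem}

\begin{proof}
Let $\widetilde w=w*|\kappa|^2$, where $\kappa\ne0$ is a fixed Schwartz function
with spectrum in $\{|\xi|\le1/2\}$. Then $\widetilde w\sim w$, and the spectrum
of $\widetilde w$ lies in the unit ball. Put
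\[
F_j^r=F_j*\widetilde w_r,\qquad P_r=\prod_{j=1}^k(F_j^r)^{1/k}.
\]
We claim that there is a constant $C_0=C_0(n)$, independent of $K$, such that
\begin{equation}\label{step}
\|P_r\|_q\le C_0K^{n-1-\frac nq}\|P_{Kr}\|_q\qquad\text{if } Kr\rho\le1.
\end{equation}

The proof of the claim uses only the second inequality in \eqref{conespec}.
After a dilation, which replaces $\rho$ by $r\rho$, we may therefore take $r=1$.
Then $|\xi_j|\le2/K$ on $\spec F_j^1$, so $F_j^1$ is reproduced by convolution
in $x_j$ with a Schwartz kernel of width $K$. Tile $\R^n$ by cubes of side $K$
made of unit lattice cubes. Let $Q$ be one of them and $z$ its center. For
$x\in Q$,
\[
F_j^1(x)\lesssim g_j(\hat x_j):=\frac1K\int_\R
F_j^1(x_1,\dots,x_{j-1},y,x_{j+1},\dots,x_n)
\Big(1+\frac{|y-z_j|}K\Big)^{-2n}dy.
\]
By \eqref{weights}, $g_j$ is comparable to a constant on each unit cube. Its
integral over the projection of $Q$ is
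$\lesssim K^{n-1}F_j^1*w_K(z)\lesssim K^{n-1}F_j^K(z)$. Hence \eqref{lw} gives
\[
\|P_1\|_{L^q(Q)}\lesssim K^{n-1}P_K(z)\lesssim K^{n-1-\frac nq}\|P_K\|_{L^q(Q)},
\]
since $P_K\sim P_K(z)$ on $Q$. Summing the $q$th powers over $Q$ proves
\eqref{step}.

Now choose $K$ with $K^\epsilon\ge C_0$, and let $i\ge0$ be the least integer
with $K^{i+1}\rho>1$. By the H\"older and Young inequalities,
$\|P_r\|_q\lesssim r^{\frac nq-n}\sum_j\|F_j\|_1$. We apply \eqref{step} $i$
times and then use this bound with $r=K^i$. The result is
\[
\|P_1\|_q\lesssim(C_0/K)^i\sum_j\|F_j\|_1\le(K\rho)^{1-\epsilon}\sum_j\|F_j\|_1 .
\]
Finally, $\min_jF_j\le C(n,\Lambda)P_1$ by \eqref{reproduce}.
\end{proof}

\subsection{Elliptic maps}
We parametrize surfaces by their normal directions. Call $\Phi:I\to\R^d$
\emph{elliptic} if, for all $a,b\in I$,
\begin{equation}\label{elliptic}
|\Phi(a)-\Phi(b)|\lesssim|a-b|,\qquad
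(\Phi(a)-\Phi(b))\cdot\mbn(a)\sim|a-b|^2 .
\end{equation}
Our examples are the rescaled spherical caps of Lemma \ref{rescale}. Fix an
elliptic $\Phi$; no constant below depends on the choice. For $U,U'\subset I$,
consider the set of chords
\[
\Sigma(U,U')=\{t(\Phi(a)-\Phi(b)):\ a\in U,\ b\in U',\ 1\le t\le2\}.
\]

\begin{lem}\label{chord}
Let $\pi$ be the orthogonal projection onto a subspace $V\subset\R^d$, and let
$a,b\in I$ satisfy $\mbn(a),\mbn(b)\in V+O(\rho)$. Let
$\zeta=t(\Phi(a)-\Phi(b))$ with $1\le t\le2$. If $\xi\in V$ and
$\xi=\pi\zeta+O(\rho)$, then
\[
|a-b|\lesssim|\xi|+\rho,\qquad |\xi\cdot\mbn(a)|\lesssim|a-b|\,|\xi|+\rho .
\]
\end{lem}

\begin{proof}
Since $|\zeta|\lesssim|a-b|$, we have
$\zeta\cdot\mbn(a)=\pi\zeta\cdot\mbn(a)+O(\rho|a-b|)$, and likewise with
$\mbn(b)$ in place of $\mbn(a)$. Using \eqref{elliptic} for $(a,b)$ and for
$(b,a)$, we find
\[
|a-b|^2\lesssim\zeta\cdot(\mbn(a)-\mbn(b))\lesssim(|\pi\zeta|+\rho)\,|a-b|.
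\]
This gives the first bound. The second follows from the first, because
$\xi\cdot\mbn(a)=\zeta\cdot\mbn(a)+O(\rho)=O(|a-b|^2+\rho)$.
\end{proof}

\begin{defn}
Let $R\ge1$. An \emph{$R$-family} is a collection of functions
$u_\tau\in L^2(\R^d;\cH)$, indexed by the dyadic cubes $\tau\subset I$, such
that $u_\tau$ is the sum of the $u_\theta$ over the dyadic children $\theta$ of
$\tau$, and
\[
\spec u_\tau(\cdot,t)\subset t\Phi(\tau)+O(1/R),\qquad 1\le t\le2 .
\]
\end{defn}

For an $R$-family, the scalar function $\langle u_\theta,u_{\theta'}\rangle$ is
integrable. Both factors in the integral defining it are taken at the same $t$,
so
\begin{equation}\label{pairs}
\spec\,\langle u_\theta,u_{\theta'}\rangle\subset\Sigma(\theta,\theta')+O(1/R).
\end{equation}

\subsection{Multilinear square function estimates}
Let $L=L(d,\epsilon)\ge2$ be a large number, to be fixed in the next proof.

\begin{defn}
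Let $k\ge2$. Cubes $\tau_1,\dots,\tau_k\in\cD_\sigma$ are \emph{transversal} if
each $\mbn_{\tau_j}$ is at distance at least $L\sigma$ from the linear span of
the other $k-1$ vectors.
\end{defn}

We shall restrict functions to planes $\Pi=z+V$. If $F\in L^1(\R^d)$ has compact
spectrum, then it is reproduced by a Schwartz kernel and so is integrable on
$\Pi$. By Fourier inversion, the function $F(z+\cdot)$ on $V$ has spectrum in
$\pi(\spec F)$. In particular $\int_\Pi F=0$ unless $0\in\pi(\spec F)$.

\begin{prop}\label{multi}
Let $\tau_1,\dots,\tau_k\in\cD_\sigma$ be transversal, let $V\subset\R^d$ be a
subspace, and let $0<\rho\le\sigma$. Suppose that the sets $U_j\subset\tau_j$
and the nonnegative functions $F_j\in L^1(\R^d)$ satisfy
\[
\mbn(U_j)\subset V+O(\rho),\qquad \spec F_j\subset\Sigma(U_j,U_j)+O(\rho).
\]
Then, for every plane $\Pi=z+V$ and $k/(k-1)\le q<\infty$,
\[
\big\|\min_jF_j\big\|_{L^q(\Pi)}\le C_\sigma\,\rho^{1-\epsilon}
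\sum_j\|F_j\|_{L^1(\Pi)} .
\]
\end{prop}

\begin{proof}
We may assume that no $U_j$ is empty. Then
$\pi\mbn_{\tau_j}=\mbn_{\tau_j}+O(\sigma)$. If $L$ is large, transversality
gives
\[
\Big|\sum_{j=1}^ky_j\,\pi\mbn_{\tau_j}\Big|\ge\tfrac12L\sigma\max_j|y_j|,
\qquad y\in\R^k.
\]
In particular $n:=\dim V\ge k$ and $L\sigma\lesssim1$. Let $Y:\R^n\to V$ be the
linear map whose first $k$ columns are the $\pi\mbn_{\tau_j}$, and whose other
columns form an orthonormal basis of their orthogonal complement in $V$. The
singular values of $Y$ are $\gtrsim L\sigma$ and $\lesssim1$.

A point in the spectrum of $y\mapsto F_j(z+Yy)$ has the form $\eta=Y^*\xi$,
where $\xi$ is as in Lemma \ref{chord} for some $a,b\in U_j$. Thus
$|\eta|\lesssim1$. Since $|a-b|$ and $|\mbn(a)-\mbn_{\tau_j}|$ are $O(\sigma)$,
that lemma gives
\[
|\eta_j|=|\xi\cdot\mbn_{\tau_j}|\lesssim\sigma|\xi|+\rho\lesssim|\eta|/L+\rho .
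\]
The implicit constants depend only on $d$. We fix $L$ so large that Lemma
\ref{cone} applies to these functions, for every $n\le d$, with $O(\rho)$ in
place of $\rho$. The Jacobian of $Y$ is absorbed into $C_\sigma$.
\end{proof}

Taking $V=\R^d$ gives a vector valued form of the multilinear restriction
estimate of \cite{bct}.

\begin{cor}\label{broad}
Let $(u_\tau)$ be an $R$-family and let $\tau_1,\dots,\tau_k\in\cD_\sigma$ be
transversal, where $\sigma\ge1/R$. Then, for $k/(k-1)\le q<\infty$,
\[
\int\min_j(Eu_{\tau_j})^q\le C_\sigma R^{(d-1)q-d+\epsilon q}
\sum_j\int(E_Ru_{\tau_j})^q .
\]
\end{cor}

\begin{proof}
Let $Q$ be a cube of side $R$. By \eqref{pairs}, Proposition \ref{multi} applies
to $F_j=\psi_QEu_{\tau_j}$ with $V=\R^d$, $U_j=\tau_j$ and $\rho=1/R$. By
\eqref{weights}, $\|F_j\|_1\lesssim R^dE_Ru_{\tau_j}(x)$ for every $x\in Q$.
This gives the asserted inequality with all integrals taken over $Q$. Now sum
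over a tiling of $\R^d$ by such cubes.
\end{proof}

\subsection{Directions confined near a plane}
When $\dim V=k$, the same proposition bounds the multilinear expression by a
square sum.

\begin{cor}\label{narrow}
Let $(u_\tau)$ be an $R$-family and let $\tau_1,\dots,\tau_k\in\cD_\sigma$ be
transversal. Let $\Theta\subset\cD_\mu$, where $1/R\le\mu\le\sigma/L$, and
suppose that the vectors $\mbn_\theta$, $\theta\in\Theta$, lie within $L\mu$ of
a $k$-dimensional subspace $V$. Put
$v_\tau=\sum_{\theta\in\Theta,\,\theta\subset\tau}u_\theta$. Then, for
$1\le q\le k/(k-1)$ and every cube $Q$ of side $1/\mu$,
\begin{equation}\label{narrowest}
\int_Q\min_j(Ev_{\tau_j})^q\le C_\sigma\,\mu^{-\epsilon q}
\int\psi_Q\Big(\sum_{\theta\in\Theta}Eu_\theta\Big)^q .
\end{equation}
\end{cor}

\begin{proof}
Put $\rho=L\mu$, $F_j=\psi_QEv_{\tau_j}$ and
$G=\sum_{\theta\in\Theta}Eu_\theta$. Let $\Pi$ be a translate of $V$. We can
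write $F_j$ as the sum, over $\theta,\theta'\in\Theta$ contained in $\tau_j$, of
the functions
\[
\psi_Q\cdot\big(\langle u_\theta,u_{\theta'}\rangle*w\big).
\]
By \eqref{pairs}, such a function has spectrum in
$\Sigma(\theta,\theta')+O(\rho)$. By Lemma \ref{chord} with $\xi=0$, its
integral over $\Pi$ vanishes unless $\dist(\theta,\theta')\lesssim L\mu$. Its
absolute value is at most $\psi_Q(Eu_\theta+Eu_{\theta'})$. Hence
\[
\|F_j\|_{L^1(\Pi)}\lesssim L^{d-1}\int_\Pi\psi_QG
\lesssim L^{d-1}\mu^{\frac kq-k}\Big(\int_\Pi\psi_QG^q\Big)^{1/q}.
\]
Moreover, the $F_j$ satisfy the hypotheses of Proposition \ref{multi}, with
$U_j$ the union of the cubes of $\Theta$ contained in $\tau_j$. Using H\"older's
inequality and then that proposition, we get
\[
\big\|\min_jF_j\big\|_{L^q(Q\cap\Pi)}
\lesssim\mu^{k-1-\frac kq}\big\|\min_jF_j\big\|_{L^{k/(k-1)}(\Pi)}
\le C_\sigma\,\mu^{-\epsilon}\Big(\int_\Pi\psi_QG^q\Big)^{1/q}.
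\]
Take $q$th powers and integrate over the planes $\Pi=z+V$, $z\in V^\perp$.
\end{proof}

\section{Square function estimates}\label{secsquare}

From now on $p_\circ\le p<\infty$, and $f$ is a Schwartz function, as we may
assume by density. We set
\[
q=\frac p2,\qquad \gamma=(d-1)q-d,\qquad m=\Big\lceil\frac1{q-1}\Big\rceil .
\]
Thus $q\ge(m+1)/m$, and $q\le k/(k-1)$ for $2\le k\le m$. The assumption
$p\ge p_\circ$ is used only through the inequalities
\begin{equation}\label{numerology}
m\le d-1,\qquad 0\le(m-1)(q-1)\le2\gamma .
\end{equation}
To check them, write $d=3j+\nu$ and $l=\lfloor2d/3\rfloor$. For $\nu=-1,0,1$
respectively, $l$ equals $2j-1$, $2j$, $2j$, and $q-1$ is at least
$\frac1{2j-1}$, $\frac2{4j-1}$, $\frac1{2j}$. In each case $l(q-1)\ge1$ and
$(2d-1-l)(q-1)\ge2$. Hence $m\le l\le d-1$ and
\[
2\gamma-(m-1)(q-1)=(2d-1-m)(q-1)-2\ge0 .
\]

\subsection{Square function with localized frequency}
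Let $0<\delta\le1/8$, and let $\phi$ be a smooth function supported in $[-2,2]$
with $\|\phi\|_{C^d}\lesssim1$. Define
\[
T_tf=\phi\Big(\frac{1-|D|/t}\delta\Big)f,\qquad
S_\delta f=\Big(\int_1^2|T_tf|^2\,dt\Big)^{1/2}.
\]
For $1\le t\le2$ the multiplier of $T_t$ is supported in
$\{3/4\le|\xi|\le5/2\}$.

\begin{prop}\label{local}
For $0<\epsilon<1$ we have
$\|S_\delta f\|_p\lesssim\delta^{\frac dp-\frac{d-2}2-\epsilon}\|f\|_p$.
\end{prop}

The gain from averaging in $t$ enters through the following weighted form of
Plancherel's theorem.

\begin{lem}\label{weighted}
Let $g\in L^2(\R^d)$ and $v(\cdot,t)=\fm_t(D)g$, where $\fm_t(\xi)$ is smooth
and
\[
\sup_\xi\int_1^2|\partial_\xi^\beta\fm_t(\xi)|^2\,dt\lesssim\delta R^{2|\beta|},
\qquad|\beta|\le d .
\]
Then $E_Rv\lesssim\delta\,|g|^2*w_R$.
\end{lem}

\begin{proof}
By translation and dilation it suffices to prove this at the origin, with $R=1$.
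The dual inequality is
\[
\Big\|\int_1^2\overline{\fm_t}(D)h_t\,dt\Big\|_{L^2(1/w)}^2
\lesssim\delta\int_1^2\|h_t\|_{L^2(1/w)}^2\,dt .
\]
Since
$\|h\|_{L^2(1/w)}^2\sim\sum_{|\beta|\le d}\|\partial^\beta\widehat h\|_2^2$, it
follows from the Leibniz rule and the Cauchy--Schwarz inequality in $t$.
\end{proof}

For fixed $\xi$, the multiplier of $T_t$ and its derivatives vanish unless
$t=|\xi|+O(\delta)$. So the lemma applies with $R=1/\delta$ and gives
\begin{equation}\label{low}
(S_\delta f)^2*w_{1/\delta}\lesssim\delta\,|f|^2*w_{1/\delta}.
\end{equation}

\subsubsection*{Proof of Theorem \ref{main}}
Assume Proposition \ref{local}, and let $\|f\|_p=1$. The multiplier of
$t\,\partial_t\cR_t^\alpha$ is $h(|\xi|/t)$, where
$h(r)=2\alpha r^2(1-r^2)_+^{\alpha-1}$. A dyadic partition of unity in $1-r$
gives
\[
h(r)=h_0(r)+\sum_{\delta=2^{-3},2^{-4},\dots}\delta^{\alpha-1}
\phi_\delta\Big(\frac{1-r}\delta\Big),
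\]
where the $\phi_\delta$ are smooth, supported in $[1/2,2]$ and bounded in $C^d$.
The function $h_0(|\xi|)$ belongs to $C_c^\infty(\R^d)$ and vanishes at the
origin, so it contributes an ordinary Littlewood--Paley function. Choose
$0<\epsilon<\min(1,\alpha-\frac d2+\frac dp)$. Fix $\delta$, take
$\phi=\phi_\delta$, and put $\lambda=\delta^{\frac dp-\frac{d-2}2-\epsilon}$.
Note that $\delta\le\lambda^2$, because $\gamma\ge0$. Let
\[
F_j=\int_{2^j}^{2^{j+1}}|T_tf|^2\,\frac{dt}t,\qquad
X=\Big\|\sum_jF_j\Big\|_q ,
\]
where $j$ runs over an arbitrary finite set of integers, so that $X<\infty$. It
is enough to show that
\begin{equation}\label{alldilations}
X^{1/2}\lesssim\lambda\log(1/\delta),
\end{equation}
since $\delta^{\alpha-1}\lambda\log(1/\delta)$ is summable over dyadic $\delta$.

In the definition of $F_j$ we may replace $f$ by a smooth Littlewood--Paley
piece $f_j$ with frequencies $|\xi|\sim2^j$. These pieces satisfy
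$\sum_j\|f_j\|_p^p\le\|\sum_j|f_j|^2\|_q^q\lesssim1$. By Proposition \ref{local}
and scaling,
\begin{equation}\label{supbound}
\big\|\max_jF_j\big\|_q\le\Big(\sum_j\|F_j\|_q^q\Big)^{1/q}\lesssim\lambda^2 .
\end{equation}

Let $\kappa$ be a Schwartz function with $\widehat\kappa=1$ on the unit ball,
and let $r_j=2^{-j}/\delta$. Write $F_j=G_j+H_j$ with $G_j=F_j*\kappa_{r_j}$. By
\eqref{low} and scaling, $|G_j|\lesssim\delta|f_j|^2*w_{r_j}$. For $g\ge0$, each
$g*w_{r_j}$ is dominated by the Hardy--Littlewood maximal function of $g$.
Testing against $g\in L^{q'}$ therefore gives
\begin{equation}\label{lowbound}
\Big\|\sum_j|G_j|\Big\|_q\lesssim\delta\Big\|\sum_j|f_j|^2\Big\|_q
\lesssim\lambda^2 .
\end{equation}

The spectrum of $H_j$ lies in $\{2^j\delta\le|\xi|\le5\cdot2^j\}$. So, if
$(\Delta_i)$ is a smooth Littlewood--Paley resolution of the identity, then
$H_j=\sum_i\Delta_{j+i}H_j$, where $i$ runs over a set of $O(\log(1/\delta))$
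integers that does not depend on $j$. For each $i$, the dual Littlewood--Paley
inequality gives
$\|\sum_j\Delta_{j+i}H_j\|_q\lesssim\|(\sum_j|H_j|^2)^{1/2}\|_q$. Also
\[
\Big(\sum_j|H_j|^2\Big)^{1/2}
\le\sum_j|G_j|+\big(\max_jF_j\big)^{1/2}\Big(\sum_jF_j\Big)^{1/2}.
\]
Together with \eqref{supbound} and \eqref{lowbound}, this yields
$X\lesssim\log(1/\delta)(\lambda^2+\lambda X^{1/2})$, and \eqref{alldilations}
follows.\qed

\subsection{Sectors and rescaling}
It remains to prove Proposition \ref{local}. For a dyadic cube
$\theta\subset I$, let
\[
\Gamma_\theta=\{r\,\mbn(a):\ r>0,\ a\in\theta\},\qquad
\widehat{f_\theta}=\mathbf 1_{\Gamma_\theta}\widehat f .
\]
By a fixed smooth partition of unity and rotations, we may assume that
$\widehat f$ is supported in $\Gamma_I\cap\{1/2\le|\xi|\le3\}$, so that $f=f_I$.

Fix $\chi\in C_c^\infty(\R^{d-1}\times(0,\infty))$ equal to $1$ on
$[0,3]^{d-1}\times[\frac1{2\sqrt d},3]$. Write $\xi=(\xi',\xi_d)$, and for
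$\theta=c+sI\in\cD_s$ put
\[
\chi_\theta(\xi)=\chi\big((\xi'-\xi_dc)/s,\ \xi_d\big).
\]
Then $\chi_\theta=1$ on $\spec f_\theta$. The sector $\Gamma_\theta$ is an
intersection of $2(d-1)$ half-spaces, so the $L^p$ bound for the Hilbert
transform gives $\|f_\theta\|_p\lesssim\|\chi_\theta(D)f\|_p$. The multipliers
$\chi_\theta$, $\theta\in\cD_s$, have boundedly overlapping supports, and their
kernels have $L^1$ norm $O(1)$. Interpolating between $L^2$ and $L^\infty$, we
obtain, uniformly in $s$,
\begin{equation}\label{sectors}
\sum_{\theta\in\cD_s}\|f_\theta\|_p^p\lesssim\|f\|_p^p .
\end{equation}

\begin{lem}\label{rescale}
Let $\theta=c+sI\in\cD_s$, and suppose that $R:=s^2/\delta\ge1$. Put
\[
A(y',y_d)=(s^{-1}y'+s^{-2}y_dc,\ s^{-2}y_d),\qquad
u_\tau(y,t)=T_tf_{c+s\tau}(Ay).
\]
Then $(u_\tau)$ is an $R$-family for an elliptic map $\Phi$, and for every
dyadic cube $\tau\subset I$,
\begin{equation}\label{energy}
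\int(E_Ru_\tau)^q\lesssim\delta^q\,\|f_{c+s\tau}\circ A\|_p^p .
\end{equation}
\end{lem}

\begin{proof}
Let $\omega=\mbn/|\mbn|$, which is bi-Lipschitz on $I$. Write $\tilde a=c+sa$
and set $\Phi(a)=A^*\omega(\tilde a)$. Since $A\mbn(a)=s^{-2}\mbn(\tilde a)$,
\[
(\Phi(a)-\Phi(b))\cdot\mbn(a)
=\frac{|\mbn(\tilde a)|}{2s^2}\,|\omega(\tilde a)-\omega(\tilde b)|^2
\sim|a-b|^2 .
\]
The first $d-1$ coordinates of $\Phi(a)$ are those of $s^{-1}\omega(\tilde a)$,
so they are Lipschitz in $a$. By the last display, so is the $d$th. This proves
\eqref{elliptic}, with constants depending only on $d$. The spectrum of
$T_tf_{c+s\tau}$ lies in $t\,\omega(c+s\tau)+O(\delta)$, and
$\|A\|=O(s^{-2})$. Hence $(u_\tau)$ is an $R$-family.

We have $u_\tau(\cdot,t)=\fm_t(D)(f_{c+s\tau}\circ A)$, where
\[
\fm_t(\eta)=\phi\Big(\frac{1-|\xi|/t}\delta\Big)\chi_\theta(\xi),\qquad
\eta=A^*\xi .
\]
Here $\partial_{\eta_i}=s(\partial_{\xi_i}-c_i\partial_{\xi_d})$ for $i<d$, and
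$\partial_{\eta_d}=s^2\partial_{\xi_d}$. Each derivative carries a factor $s$,
so $\partial_\eta^\beta\chi_\theta=O(1)$. On the support of $\chi_\theta$ we
have $|\xi|\sim1$, and $\partial_\eta^\beta|\xi|=O(s^2)$ for
$1\le|\beta|\le d$. This is clear when $|\beta|\ge2$, and for $|\beta|=1$ it
holds because $\xi_i-c_i\xi_d=O(s)$. Consequently
$|\partial^\beta_\eta\fm_t|\lesssim R^{|\beta|}$ for $|\beta|\le d$. These
derivatives vanish unless $t=|\xi|+O(\delta)$, so \eqref{energy} follows from
Lemma \ref{weighted} and Young's inequality.
\end{proof}

\subsection{Multi-scale decomposition}
Let $1=\sigma_0,\sigma_1,\dots,\sigma_m$ be dyadic numbers with
$\sigma_k\le\sigma_{k-1}/L$. They will be chosen at the end, independently of
$\delta$.

\begin{prop}\label{decomposition}
Every $R$-family with $R\ge1/\sigma_m$ satisfies
\[
\|u_I\|_p^p\le\sum_{k=1}^mC_k\,\sigma_k^{-(k-1)(q-1)-\epsilon q}
\sum_{\tau\in\cD_{\sigma_k}}\|u_\tau\|_p^p
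+C_{m+1}R^{\gamma+\epsilon q}\sum_{\tau\in\cD_{\sigma_m}}\int(E_Ru_\tau)^q ,
\]
where $C_k$ depends only on $d$, $p$, $\epsilon$ and
$\sigma_0,\dots,\sigma_{k-1}$.
\end{prop}

\begin{proof}
For $1\le k\le m+1$ define
\[
M_k=\max_{\tau_1,\dots,\tau_k}\ \min_{1\le j\le k}Eu_{\tau_j},
\]
where the maximum is over the transversal $k$-tuples in $\cD_{\sigma_{k-1}}$.
For $k=1$ we admit the single cube $I$, so that $M_1=Eu_I$. An empty maximum is
zero. We claim that, for $1\le k\le m$, $\sigma=\sigma_{k-1}$ and
$\mu=\sigma_k$,
\begin{equation}\label{raise}
\int M_k^q\le C_\sigma\,\mu^{-(k-1)(q-1)-\epsilon q}
\sum_{\theta\in\cD_\mu}\|u_\theta\|_p^p+C_\mu\int M_{k+1}^q .
\end{equation}
This implies the proposition. Indeed $\|u_I\|_p^p\lesssim\int M_1^q$ by
\eqref{pairs} and \eqref{reproduce}. We then apply \eqref{raise} for
$k=1,\dots,m$, and bound $\int M_{m+1}^q$ by Corollary \ref{broad}, which is
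available because $q\ge(m+1)/m$.

To prove \eqref{raise}, tile $\R^d$ by cubes of side $1/\mu$. Let $Q$ be one of
them and $z$ its center, and set
\[
\Theta=\{\theta\in\cD_\mu:\ Eu_\theta(z)>M_{k+1}(z)\}.
\]
By the definition of $M_{k+1}$, no $k+1$ cubes in $\Theta$ are transversal.

It follows that the vectors $\mbn_\theta$, $\theta\in\Theta$, lie within $L\mu$
of a $k$-dimensional subspace $V$. This is clear if their span has dimension at
most $k$. Otherwise, choose $k+1$ of them that span a parallelepiped of maximal
volume. One of these is within $L\mu$ of the span $V$ of the other $k$. By
maximality, no $\mbn_\theta$ with $\theta\in\Theta$ is farther from $V$ than
that one.

The points $r\,\mbn_\theta$, with $\theta\in\Theta$ and $r\in[1,2]\cap\mu\Z$,
are $\mu$-separated, have size $O(1)$, and lie within $2L\mu$ of $V$. So there
are $O(L^{d-k}\mu^{-k})$ of them, and
\begin{equation}\label{count}
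\#\Theta\lesssim\mu^{1-k}.
\end{equation}

By \eqref{weights}, the functions $Eu_\theta$, and therefore also $M_{k+1}$,
vary by at most a factor $C_\mu$ on $Q$. Thus $Eu_\theta\le C_\mu M_{k+1}$ on
$Q$ for every $\theta\in\cD_\mu\setminus\Theta$. With $v_\tau$ as in Corollary
\ref{narrow}, the triangle inequality gives $Eu_\tau\le2Ev_\tau+C_\mu M_{k+1}$
on $Q$ for all $\tau\in\cD_\sigma$. Hence
\[
M_k\le2\max_{\tau_1,\dots,\tau_k}\min_jEv_{\tau_j}+C_\mu M_{k+1}
\qquad\text{on }Q.
\]
There are at most $C_\sigma$ tuples, and each satisfies \eqref{narrowest}. For
$k\ge2$ this is Corollary \ref{narrow}, since $q\le k/(k-1)$. For $k=1$ it
follows from \eqref{count} and the Cauchy--Schwarz inequality. By H\"older's
inequality and \eqref{count} we conclude that
\[
\int_QM_k^q\le C_\sigma\,\mu^{-(k-1)(q-1)-\epsilon q}
\sum_{\theta\in\cD_\mu}\int\psi_Q(Eu_\theta)^q+C_\mu\int_QM_{k+1}^q .
\]
Since $\sum_Q\psi_Q\lesssim1$ and $\int(Eu_\theta)^q\lesssim\|u_\theta\|_p^p$,
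summation over $Q$ gives \eqref{raise}.
\end{proof}

\subsection{Proof of Proposition \ref{local}}
Let $\|f\|_p=1$. For dyadic $s$ with $\sqrt\delta\le s\le1$, define
\[
\cB(s)=\delta^{-q}\Big(\frac\delta{s^2}\Big)^{\gamma+\epsilon q}
\sum_{\theta\in\cD_s}\|S_\delta f_\theta\|_p^p .
\]
These numbers are finite. Since $(q-\gamma)/p=\frac dp-\frac{d-2}2$, it suffices
to show that $\cB(1)\lesssim1$. Below, $C_*$ denotes a constant that may depend
on $\sigma_1,\dots,\sigma_m$, but not on $\delta$, $s$ or $f$. To each
$\theta\in\cD_s$ we attach the $R$-family of Lemma \ref{rescale}, with
$R=s^2/\delta$. When we undo the change of variables, its Jacobian appears in
every term and cancels.

Suppose first that $R<\sigma_m^{-2}$. Then
$|u_I|^2\lesssim Eu_I\le R^dE_Ru_I$, so \eqref{energy} and \eqref{sectors} give
$\cB(s)\le C_*$.

Now suppose that $R\ge\sigma_m^{-2}$, so that $\sigma_ks\ge\sqrt\delta$ for all
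$k$. Apply Proposition \ref{decomposition} and sum over $\theta\in\cD_s$. We
estimate the last term by \eqref{energy} and by \eqref{sectors} at scale
$\sigma_ms$. This gives
\[
\cB(s)\le\sum_{k=1}^mC_k\,\sigma_k^{2\gamma-(k-1)(q-1)+\epsilon q}\,
\cB(\sigma_ks)+C_* .
\]

\subsubsection*{Closing induction}
By \eqref{numerology}, the exponent of $\sigma_k$ is at least $\epsilon q$. The
constant $C_k$ does not depend on $\sigma_k,\dots,\sigma_m$. We can therefore
choose $\sigma_1,\dots,\sigma_m$, in this order, so that
$C_k\sigma_k^{\epsilon q}\le1/(2m)$ for each $k$. The two cases together give
\[
\max_s\cB(s)\le\tfrac12\max_s\cB(s)+C_* .
\]
Hence $\cB(1)\le2C_*$. This proves Proposition \ref{local}, and with it Theorem
\ref{main}.\qed

\end{document}
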